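# Path Cover below the Gallai–Milgram Bound in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertices of a graph $G$ can be partitioned into at most $\alpha(G)$ paths. Fomin, Golovach, Jedličková, Kratochvíl, Sagunov and Simonov showed how to find, in time $2^{k^{O(k^4)}}n^{O(1)}$, a path cover that is minimum or has at most $\alpha(G)-k$ paths. We find such a cover deterministically in time $2^{O(k)}n^{O(1)}$. Their algorithm also reports optimality or returns an independent set as a certificate, and we obtain this stronger output in time $2^{O(k\log k)}n^{O(1)}$.

The main step is structural. Every Hamiltonian graph has a set of $O(\alpha(G))$ vertices that absorbs every linear forest outside it into one cycle. The proof builds on recent work on Chvátal's toughness conjecture. We also show that the problem for digraphs is NP-hard already for $k=1$, which answers a question of Fomin et al.

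## 1 Introduction

A *path cover* of a graph $G$ is a family of vertex-disjoint paths containing all its vertices, and $\operatorname{pc}(G)$ is the least size of one. Gallai and Milgram [9] proved that $\operatorname{pc}(G)$ is at most the independence number $\alpha(G)$, even in digraphs. Their bound can be attained in polynomial time.

Fomin et al. [7] studied the cost of saving $k$ further paths. In time $2^{k^{O(k^4)}}n^{O(1)}$, their algorithm returns a cover $\mathcal P$ and either reports that it is minimum or exhibits an independent set of size $|\mathcal P|+k$. We remove one exponential from this bound.

### 1.1 Our contribution

All our algorithms are deterministic, and $n$ is the number of vertices.

**Theorem 1.** *Let a graph $G$ and an integer $k\ge1$ be given.*

*(a) In time $2^{O(k)}n^{O(1)}$ one can compute a path cover that is minimum or has at most $\alpha(G)-k$ paths.*

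*(b) In time $2^{O(k\log k)}n^{O(1)}$ one can compute a path cover $\mathcal P$ and either correctly report that it is minimum or output an independent set of size at least $|\mathcal P|+k$.*

Part (a) is polynomial for $k=O(\log n)$, whereas the range in [7] is $k=O((\log\log n)^{1/4-\varepsilon})$. It does not tell which of its two outcomes holds.

Part (b) has exactly the output of [7, Theorem 1]. Its extra logarithm comes only from searching for independent sets of size $8k$ in induced subgraphs on $k^{O(1)}$ vertices. On perfect graphs, for example, it also runs in time $2^{O(k)}n^{O(1)}$.

Both parts use the following algorithm.

**Theorem 2.** *There is an algorithm that, given $G$ and an integer $a$, runs in time $2^{O(a)}n^{O(1)}$ and outputs either a Hamiltonian cycle or nothing. If $G$ is Hamiltonian and $\alpha(G)\le a$, it outputs a cycle.*

A *linear forest* is a disjoint union of paths, where one-vertex paths are allowed. Call $Y\subseteq V(G)$ *absorbing* if, for every linear forest $F\subseteq G-Y$, the graph $G[Y\cup V(F)]$ has a Hamiltonian cycle containing $F$.

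**Theorem 3.** *There is a constant $c_0$ such that every Hamiltonian graph $G$ has an absorbing set of size at most $c_0\alpha(G)$.*

The linear bound is best possible, since the only absorbing set of $K_{m,m}$ is its whole vertex set. Our constants are enormous.

Fomin et al. asked whether one can decide in polynomial time if a digraph has a cover by $\alpha-1$ directed paths. Unless P = NP, the answer is no, so neither part of Theorem 1 extends to digraphs.

**Theorem 4.** *It is NP-hard to decide whether a digraph $D$ has a path cover of size at most $\alpha(D)-1$, even when $\alpha(D)$ is given.*

### 1.2 Overview of Theorems 1–3

A crown reduction brings Theorem 1 down to Hamiltonicity with $\alpha=O(k)$. After deleting $O(\alpha)$ vertices, every component of a graph is highly tough. We show that each such component has a small *core* through which its other vertices can be covered.

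The difficulty is that a Hamiltonian cycle may need core vertices to reach the deleted ones. Choosing other cores may force further deletions, which create new conflicts. Theorem 3 breaks this circle: an absorbing set $Y$ takes care of all deleted vertices, whichever they are. The algorithm can therefore separate $Y$ from the cores with $2^{O(\alpha)}$ colourings and then search for a cycle of length $O(\alpha)$.

To prove Theorem 3, we take a smallest absorbing set $Y$ and build cores outside it, at a cost of $O(\alpha)$ vertices. We then reroute a cycle through $Y$ so that a constant fraction of $Y$, up to an error of $O(\alpha)$, is no longer needed. Minimality gives $|Y|=O(\alpha)$.

### 1.3 Related work

Jedličková and Kratochvíl [10] solved Hamiltonicity in polynomial time for fixed $\alpha$, and [7] proved fixed-parameter tractability. Marin [13] extended this to $\alpha$-leaf width, using [7] as a subroutine.

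A proof of Chvátal's toughness conjecture appeared recently [17]. Liu, Yang and Zeng [12] adapted the construction of Chen, Folz and Shan for tough graphs. They showed that all but $O(\alpha)$ vertices can be *individually* omitted from a Hamiltonian path with fixed ends. For cycles, Theorem 3 allows simultaneous omissions and prescribed edges.

Theorems 1–3 depend on two lemmas of the preprint [12], stated below as Propositions 1 and 2. Our Releasing Lemma follows the plan of that paper, with one spanning tree for connectivity and another for parity.

## 2 Preliminaries

We write $\operatorname{cc}(G)$ for the number of components of $G$, and $N(J)$ for the set of vertices with a neighbour in $J$. A graph is *$t$-tough* if $|S|\ge t\operatorname{cc}(G-S)$ whenever $\operatorname{cc}(G-S)\ge2$. A *pairing* in a vertex set is a set $M$ of disjoint pairs, which need not be edges. The graph $G+M$ has these pairs added as edges. Put
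$$\tau=10^{52},\qquad d=10^9,\qquad \Theta=10^{112}.$$

**Proposition 1** ([12, Lemma 3.1]). *Let $G$ be $\tau$-tough with at least three vertices, let $e\in E(G)$, and let $P_1,\dots,P_m$ be disjoint vertex sets of size $d$. There are vertices $w_i\in P_i\setminus e$ such that, for every pairing $M$ in $\{w_1,\dots,w_m\}$, the graph $G+M$ has a Hamiltonian cycle containing $e$ and $M$.*

A *hub* of $G$ is a pair $(C,B)$ of disjoint vertex sets, its *core* and *periphery*, with the following property. For every $B'\subseteq B$ and every pairing $M$ in $B'$, the graph $G[C\cup B']+M$ has a Hamiltonian cycle containing $M$.

A *row* of an oriented path or cycle consists of four consecutive vertices. The $j$-th vertices of a family of rows form its $j$-th *column*. The first and fourth vertices of a row are *outer*, and the other two are *middle*. For an outer vertex $u$, let $w(u)$ be the middle vertex next to it in its row.

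**Proposition 2** ([12, Lemma 4.1]). *Let more than $12\Theta\alpha(G)$ disjoint rows of a Hamiltonian path of $G$ be given. One can retain a nonempty set of rows, partition their middle vertices into parts, and choose a subset $D_H$ of each part $H$, so that the following hold. Here $X$ is the set of retained outer vertices $x$ with $w(x)\in\bigcup_H D_H$.*

1. *The two middle vertices of a retained row lie in the same part. Every part satisfies $|H|>\Theta$ and $|D_H|\ge0.0095|H|$.*
2. *Every $x\in X$ has a set $N_x$ of twenty neighbours that are retained, lie in its own column, and lie outside $X$. The sets $N_x$ are disjoint.*
3. *If $Z\subseteq D_H$ and $|Z|\le10^8$, then $(D_H\setminus Z,\ (H\setminus D_H)\cup Z)$ is a hub.*

We use the iterative rounding theorem of Király, Lau and Singh in its linear programming form.

**Proposition 3** ([11]). *Let $E_1,\dots,E_m$ be subsets of a matroid, with each element in at most $\Delta$ of them. If some point $x$ of the base polytope satisfies $x(E_i)\le b$ for all $i$, then some base has at most $b+2\Delta$ elements in every $E_i$.*

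A family of vertex sets is *$s$-universal* if, for all disjoint $A,B$ with $|A|+|B|\le s$, some member contains $A$ and avoids $B$. Such a family can be listed in time $2^{O(s)}n^{O(1)}$ [14].

The next lemma is an algorithmic form of [12, Lemma 3.2].

**Lemma 1.** *Given disjoint $K,B\subseteq V(G)$ and a pairing $M$ in $B$, a polynomial-time procedure either succeeds or finds an independent set $J\subseteq B$ with $|N(J)\cap K|<2d|J|$. Suppose it succeeds, $|K|\ge3$, and $G[K]$ is $\tau$-tough. Then, for every edge $e$ of $G[K]$, the graph $G[K\cup B]+M$ has a Hamiltonian cycle containing $e$ and $M$.*

*Proof.* Cover $B$ by the pairs of $M$ and by single vertices. Join ends of different paths that are adjacent in $G$ for as long as possible. Count two ends for every path, including a one-vertex path. Using bipartite matching, try to give the ends disjoint lists of $d$ neighbours in $K$.

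If this fails, some $q$ ends have fewer than $dq$ neighbours in $K$. Taking one of these ends from each path involved gives an independent set $J$ with $|J|\ge q/2$.

Otherwise apply Proposition 1 to the lists. Pair the two representatives belonging to each path, and replace each pair on the resulting cycle by a detour through that path. ∎

## 3 Proof of Theorem 1: Path cover below Gallai–Milgram

In this section we assume Theorem 2.

### 3.1 Reducing to $O(k)$ paths

The following is the polynomial-time stage of the algorithm of Fomin et al.

**Proposition 4** ([7, Section 3.3]). *In polynomial time one can find a path cover $\mathcal P$ together with one of the following:*

- *an independent set of size at least $|\mathcal P|+k$;*
- *a set $S$ with $|S|<k$ such that all but at most $4k$ paths of $\mathcal P$ span complete components of $G-S$.*

The first outcome settles Theorem 1, so assume the second. Form a bipartite graph between these complete components and two copies of each vertex of $S$, with adjacency inherited from $G$. Take a maximum matching. Delete the unmatched components, say $u$ of them, and call the remaining graph $G'$. The remaining paths of $\mathcal P$ cover $G'$, and there are at most $6k$ of them.

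**Lemma 2.** *We have $\operatorname{pc}(G)=\operatorname{pc}(G')+u$. An independent set of size $8k$ in $G'$ yields one of size at least $|\mathcal P|+k$ in $G$.*

*Proof.* Let $\mathcal A$ consist of the components reachable from unmatched components by alternating paths, and let $S'\subseteq S$ be their neighbourhood. Both copies of every vertex of $S'$ are matched into $\mathcal A$, so $|\mathcal A|=2|S'|+u$.

Let $G''$ be $G$ without $S'$ and the members of $\mathcal A$. Each vertex of $S'$ lies on one path with its two matched cliques, so $\operatorname{pc}(G')\le\operatorname{pc}(G'')+|S'|$. Deleting a vertex increases $\operatorname{pc}$ by at most one. Hence
$$\operatorname{pc}(G)\ge\operatorname{pc}(G-S')-|S'|=\operatorname{pc}(G'')+|S'|+u\ge\operatorname{pc}(G')+u.$$
The reverse inequality is immediate.

For the second statement, remove $S$ from the independent set and add one vertex of each deleted clique. This gives at least $7k+u\ge|\mathcal P|+k$ independent vertices. ∎

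### 3.2 Certificates

**Lemma 3.** *Given $G$ and $a\ge3$, one can find a Hamiltonian cycle, correctly report that none exists, or find an independent set of size $a$. This takes time $2^{O(a)}n^{O(1)}$, plus one search for an independent set of size $a$ in an induced subgraph on $O(a^5)$ vertices.*

*Proof.* We stop whenever an independent set of size $a$ appears. Successively remove $a$ maximal independent sets, and let $T$ be their union. Then $|T|<a^2$, and every vertex outside $T$ has at least $a$ neighbours in $T$.

Start with $S=T$. While a component of $G-S$ has a separator with at most $8a^4$ vertices, add that separator to $S$. There are always fewer than $a$ components, so finally $|S|=O(a^5)$.

Search $G[S]$ for an independent set of size $a$. If there is none, turn every component of $G-S$ into a clique. The resulting graph $G^+$ has $\alpha(G^+)<2a$, so Theorem 2 decides whether it is Hamiltonian. If it is not, neither is $G$.

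Suppose we obtain a Hamiltonian cycle of $G^+$. If $T=V(G)$, we are done. Otherwise $|T|\ge3$. Shorten each segment between consecutive vertices of $T$ to an induced path of $G^+$. The cycle now has at most $4a^3$ vertices.

Replace its edges outside $E(G)$ one at a time. For each, use a shortest path in its component of $G-S$ that avoids the other vertices of the current cycle. Such a path has fewer than $2a$ vertices, or it gives an independent set of size $a$. Thus the cycle never exceeds $8a^4$ vertices, and the required paths exist.

We now have a cycle of $G$ through $T$, which we extend as Chvátal and Erdős do [5]. A missing vertex $v$ has $a$ neighbours on the cycle. Unless their successors are independent, two successors $x^+,y^+$ are adjacent. Go from $x$ through $v$ to $y$, backwards to $x^+$, across to $y^+$, and forwards to $x$. This inserts $v$. ∎

### 3.3 Proof of Theorem 1

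We may assume $|V(G')|\ge2$. Obtain $G_p$ from $G'$ by adding a clique of $p$ universal vertices. Then $\alpha(G_p)=\alpha(G')$, and $G_p$ is Hamiltonian exactly when $\operatorname{pc}(G')\le p$.

For (a), run Theorem 2 on $G_1,\dots,G_{6k}$ with $a=8k$. Each cycle found gives a cover of $G'$, and hence one of $G$. Return the smallest among these covers and $\mathcal P$. By Lemma 2, it is minimum if $\alpha(G')\le8k$, and otherwise has at most $\alpha(G)-k$ paths.

For (b), use Lemma 3 instead, performing its search by brute force in time $2^{O(k\log k)}$. We obtain either a minimum cover of $G'$ or an independent set of size $8k$ in $G'$. Lemma 2 completes the proof. ∎

## 4 Proof of Theorem 3: Small absorbing sets

### 4.1 Core Lemma

Put $L=116\tau$.

**Lemma 4 (Core Lemma).** *Every $L^2$-tough graph $G$ has a set $C$ of at most $5L(L+1)\alpha(G)$ vertices such that $G[K]$ is $\tau$-tough for every $K\supseteq C$.*

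*Proof.* We may assume that $G$ is not complete. It suffices to achieve
$$|S\cap C|\ge\tau\operatorname{cc}(G-S)\quad\text{whenever }\operatorname{cc}(G-S)\ge2,\tag{1}$$
because $V(G)\setminus K$ can be added to any separator of $G[K]$.

For $j=1,\dots,L$, let $I_j$ be a maximum independent set of $G-(I_1\cup\dots\cup I_{j-1})$. Put $T=\bigcup_jI_j$. By toughness, every independent set $J$ has $|N(J)|\ge L^2|J|$. Thus every $A\subseteq T$ has $|N(A)|\ge L|A|$. Hall's theorem gives distinct vertices $p_j(v)\in N(v)$ for $v\in T$ and $1\le j\le L$.

Let $R_j=I_j\cup p_j(T)$. Then $|R_j|\le(L+1)\alpha(G)$, and each vertex lies in at most two sets $R_j$. Moreover,
$$|N(J)\cap R_j|\ge|J|/2\quad\text{for every independent set }J.\tag{2}$$
Indeed, $J\cap T$ has $|J\cap T|$ distinct neighbours in $p_j(T)$. The set $J\setminus T$ has at least $|J\setminus T|$ neighbours in $I_j$, since otherwise an exchange would enlarge $I_j$.

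A *$j$-connector* is a path with at most six vertices and distinct ends in $R_j$. Let $\Gamma_j(S)$ be the multigraph on $R_j$ whose edges are the $j$-connectors avoiding $S$.

**Claim 1.** *For every $S\subseteq V(G)$, we have $\sum_j(\operatorname{cc}(\Gamma_j(S))-1)\le7|S|$.*

*Proof of Claim 1.* Fix $j$ and put $s_j=|S\cap R_j|$. These $s_j$ vertices are isolated in $\Gamma_j(S)$. Call its other components *classes*.

Assign a vertex of $G-S$ to a class if it belongs to that class or has a neighbour in it. By the definition of connectors, the class is unique, and adjacent assigned vertices have the same class. Let $O$ be the set of unassigned vertices of $G-S$. By (2), independent subsets of $O$ have size at most $2s_j$.

For each class whose assigned vertices have a neighbour in $O$, choose one such neighbour. Choices for different classes are distinct and nonadjacent, since otherwise a connector would join the classes. Hence there are at most $2s_j$ such classes. For every other class, the assigned vertices form a union of components of $G-S$. Therefore
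$$\operatorname{cc}(\Gamma_j(S))\le3s_j+\operatorname{cc}(G-S)\le3s_j+1+|S|/L^2.$$
Sum over $j$ and use $\sum_js_j\le2|S|$. ⌟

In particular, each $\Gamma_j(\emptyset)$ is connected.

**Claim 2.** *One can choose a spanning tree of every $\Gamma_j(\emptyset)$ so that each vertex of $G$ lies on at most $54$ chosen connectors in total.*

*Proof of Claim 2.* Consider the direct sum of the cycle matroids of these multigraphs. Give the vertices of $G$ nonnegative weights $\mu$, and put $S_\theta=\{v:\mu(v)>\theta\}$. Choose a base greedily, ordering connectors by their largest vertex weight.

The number of chosen connectors meeting $S_\theta$ is $\sum_j(\operatorname{cc}(\Gamma_j(S_\theta))-1)\le7|S_\theta|$. Hence the sum of the vertex weights over all chosen connectors is at most
$$6\int_0^\infty7|S_\theta|\,d\theta=42\,\mu(V(G)).$$
By the minimax theorem, some convex combination of bases loads every vertex by at most $42$. Apply Proposition 3 with $\Delta=6$. ⌟

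Let $C$ consist of all sets $R_j$ and the vertices of the chosen connectors. Then $|C|\le5\sum_j|R_j|$, as required.

Suppose $c=\operatorname{cc}(G-S)\ge2$, and let $\ell_j$ count the chosen $j$-connectors meeting $S$. At most $1+\ell_j$ components of $G-S$ meet $R_j$. By (2), at most $2|S\cap R_j|$ components miss it. Summing over $j$ gives
$$Lc/2\le L(c-1)\le\sum_j\bigl(\ell_j+2|S\cap R_j|\bigr)\le58|S\cap C|.$$
This proves (1). ∎

**Lemma 5.** *There is a constant $c_1$ such that every graph $G$ has disjoint sets $S,C$ with $|S|+|C|\le c_1\alpha(G)$, for which the vertex set $B$ of each component of $G-S$ satisfies the following.*

1. *$|C\cap B|\ge\tau$, and $G[K]$ is $\tau$-tough whenever $C\cap B\subseteq K\subseteq B$.*
2. *Every independent set $J\subseteq B\setminus C$ has at least $\tau|J|$ neighbours in $C\cap B$.*
3. *$(C\cap B,B\setminus C)$ is a hub.*

*Proof.* Choose $S$ maximizing $2L^2\operatorname{cc}(G-S)-|S|$. Then $|S|\le2L^2\alpha(G)$, and every component of $G-S$ is $L^2$-tough. Move the components with fewer than $\tau$ vertices into $S$. Apply Lemma 4 to each remaining component, enlarging its set to $\tau$ vertices if necessary, and let $C$ be the union. The independence numbers of the components sum to at most $\alpha(G)$. This gives the size bound and property 1.

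For property 2, let $J$ be nonempty and delete $N(J)$ from the $\tau$-tough graph $G[(C\cap B)\cup J]$. If at least two components remain, use toughness. Otherwise $J$ is a single vertex adjacent to all of $C\cap B$. Property 3 follows from Lemma 1. ∎

### 4.2 Frames

A *frame* consists of a family $\mathcal H$ of disjoint hubs and a cycle $Q$ in the graph obtained by making every periphery a clique. We require that:

- $Q$ contains every vertex outside the hubs and no core vertex;
- every periphery contains an edge of $Q$.

A periphery vertex not on $Q$ is *free*. The *cost* of the frame is $2|\mathcal H|$ plus the number of vertices of $G$ that are not free.

We use Euler-tour gluing, as in [12, Lemma 2.1]. Disjoint paths with their ends in the peripheries of some hubs define a multigraph on those hubs, with one edge for each path. A one-vertex path gives a loop. Suppose that this multigraph is connected, all its degrees are even, and the paths have at least three vertices in total. Following an Euler tour links the paths into one cycle. We call the added edges *joins*. Each join lies in a periphery, and each of these peripheries contains a join.

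**Lemma 6.** *If $G$ has a frame of cost $f$, it has an absorbing set of size at most $f$.*

*Proof.* If there are no hubs, take $V(G)$. Otherwise choose a matching $M$ of $G$ on the free vertices, maximal subject to its edges forming a forest on the hubs. Let $Y$ consist of $V(M)$ and all vertices that are not free. Then $|Y|\le f$.

Let $F\subseteq G-Y$ be a linear forest. Delete from $Q$ all edges inside peripheries. The resulting paths lie in $G$ and define a connected multigraph with even degrees. Add the paths of $F$.

By the maximality of $M$, both ends of each added path lie in the same tree of the forest. So every tree has an even number of hubs of odd degree, and adding a suitable subset of $M$ makes all degrees even. Add the other vertices of $M$ as one-vertex paths, and glue everything into a cycle.

Now treat the hubs $(C,B)$ in turn. Delete the joins in $B$ from the current cycle, leaving paths with their ends in $B$. Let $B'$ be the set of these ends, and pair the two ends of each nontrivial path. The hub property gives a cycle on $C\cup B'$ through this pairing. Replace each pair by its path.

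This step covers $C$, removes the joins in $B$, keeps every other edge, and adds only edges of $G$. We finish with a Hamiltonian cycle of $G[Y\cup V(F)]$ containing $F$. ∎

### 4.3 Releasing Lemma

For a partition $\Pi$ of the vertices of a multigraph, let $\delta(\Pi)$ be the set of edges between different classes.

**Lemma 7.** *Let $r$ be the rank function of a matroid on the edge set $E$ of a multigraph. If $r(\delta(\Pi))\ge q(|\Pi|-1)$ for every partition $\Pi$, there are $q$ edge-disjoint spanning trees whose union is independent in the matroid.*

*Proof.* Let the multigraph have $m$ vertices, and let $A\subseteq E$. In the union of $q$ copies of the cycle matroid, $A$ has rank $r_q(A)=|A\cap\delta(\Pi)|+q(m-|\Pi|)$ for some $\Pi$. Hence
$$r_q(A)+r(E\setminus A)\ge q(m-|\Pi|)+r(\delta(\Pi))\ge q(m-1).$$
Apply the matroid intersection theorem. See [15] for both matroid facts. ∎

A *row of a frame* is a row of its cycle with no vertex in a hub. Its three edges belong to $G$.

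**Lemma 8 (Releasing Lemma).** *Let $\mathcal R$ be a family of more than $12\Theta\alpha(G)$ disjoint rows of a frame of cost $f$. There are a nonempty $\mathcal R'\subseteq\mathcal R$ and a frame of cost at most $f-|\mathcal R'|/100$ in which every member of $\mathcal R\setminus\mathcal R'$ is still a row, possibly reversed.*

*Proof.* Orient the cycle $Q$ of the frame. In the subgraph of $G$ induced by the rows, add an edge from the last vertex of each row to the first vertex of the next. Apply Proposition 2 to this graph. The added edges run between different outer columns, so its conclusions hold in $G$.

For a retained outer vertex $u$, let $\lambda(u)$ be the part containing $w(u)$. Say that $x\in X$ *leaves* a set $\mathcal S$ of parts if $\lambda(x)\in\mathcal S$ and $\lambda(y)\notin\mathcal S$ for some $y\in N_x$.

Choose a minimal nonempty set $\mathcal J$ of parts that is left by fewer than $32$ vertices. It exists because no vertex leaves the set of all parts. Let $X_0$ be the set of vertices leaving $\mathcal J$, and put
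$$X_1=\{x\in X:\lambda(x)\in\mathcal J\}\setminus X_0.$$

Let $\mathcal R'$ consist of the rows whose middle vertices lie in parts of $\mathcal J$. Delete these middle vertices from $Q$. Each remaining path has one end in the first column and one in the fourth. We shall link some of these paths. At any moment, $u^*$ denotes the other end of the path ending at $u$, and this path represents the edge $\lambda(u)\lambda(u^*)$ on $\mathcal J$.

*Step 1: reserving trees.* An *arc* is a pair $(x,y)$ with $x\in X_1$ and $y\in N_x$. We call $x$ its tail and view the arc as an edge $\lambda(x)\lambda(y)$ of a second multigraph on $\mathcal J$. Consider the laminar matroid that allows at most one arc with a given tail $x$, and at most $16$ arcs with a given value of $\lambda(x)$.

Take a partition of $\mathcal J$ into at least two classes. By minimality, each class is left by at least $32$ vertices. All classes but at most one contain $\lambda(x)$ for at most $15$ vertices $x\in X_0$. Each of these classes is therefore left by at least $16$ vertices of $X_1$. Choosing $16$ such vertices per class, with one crossing arc each, gives an independent set of the matroid.

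Lemma 7 now gives $16$ edge-disjoint spanning trees with independent union. Call their arcs *reserved*. As pairs of vertices of $G$, the reserved arcs are disjoint. Call their tails and the vertices of $X_0$ *released*. For each part $H$, at most $47$ released vertices have $\lambda(x)=H$.

*Step 2: linking.* Process the unreleased vertices $x\in X_1$ one at a time. Add an edge $xy$ with $y\in N_x$ such that $y\ne x^*$ and $\{x^*,y^*\}$ is not a reserved arc. All twenty vertices of $N_x$ are still path ends, and at most two are excluded.

No cycle arises. The two vertices of a reserved arc initially end different paths, because they lie in the same column. Our choices preserve this property.

*Step 3: separating two trees.* Two reserved arcs *conflict* if some path has one end in each. The conflict graph has maximum degree at most two, so it is a union of three matchings.

Given $2q$ edge-disjoint spanning trees and one matching, apply Lemma 7 to the union of the trees. Use the partition matroid that forbids taking both arcs of a matched pair. Every set has rank at least half its size, so we obtain $q$ trees. Three applications leave two edge-disjoint spanning trees $T_1,T_2$ with no conflict among their arcs. Each of these arcs thus has two paths of its own.

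*Step 4: connectivity and parity.* For an arc $(x,y)$ of $T_1$, consider the walk
$$\lambda(x),\ \lambda(x^*),\ \lambda(y^*),\ \lambda(y).$$
Its first and last edges are represented by the two paths of the arc. Its middle edge becomes represented if we add $xy$.

Process the arcs of $T_1$ in turn. Replace each arc in the current tree by an edge of its walk that crosses its fundamental cut. Add $xy$ exactly when the middle edge is chosen. At the end, a spanning tree on $\mathcal J$ is represented by paths, none of which belongs to an arc of $T_2$.

Adding $xy$ for an arc of $T_2$ changes the degree parity at exactly $\lambda(x)$ and $\lambda(y)$. The number of odd degrees is even and $T_2$ is a spanning tree, so a subset of these additions makes every degree even. The represented spanning tree is unaffected.

*Step 5: the new frame.* For $H\in\mathcal J$, let $Z_H$ consist of the vertices $w(x)\in H$ with $x$ released. By Proposition 2, $H$ is a hub with core $D_H\setminus Z_H$. Add these hubs to the old ones.

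Extend every path at each end $u$ to $w(u)$. This vertex is in a periphery, since no unreleased vertex of $X$ is a path end. Glue the paths along an Euler tour on $\mathcal J$. The new cycle keeps every edge of $Q$ outside the rows of $\mathcal R'$. Hence we have a frame, and the other rows survive.

For each edge $xy$ added in Step 2, the vertex $w(y)$ is now free. There are at least $\sum_{H\in\mathcal J}(|D_H|-47)$ such edges. The cost therefore drops by at least
$$\sum_{H\in\mathcal J}(0.0095|H|-49)\ge0.009\sum_{H\in\mathcal J}|H|\ge|\mathcal R'|/100.\qquad∎$$

### 4.4 Proof of Theorem 3

The set $V(G)$ is absorbing. Let $Y$ be a smallest absorbing set, and write $\alpha=\alpha(G)$. Apply Lemma 5 to $G-Y$, obtaining $S$ and $C$.

We define a linear forest $F\subseteq G-Y$, starting with the vertices of $S$. Consider each component $B$ of $G-Y-S$. If $B\setminus C$ contains an edge, put one such edge in $F$ and keep the hub $(C\cap B,B\setminus C)$. Otherwise put all vertices of $B$ in $F$ as isolated vertices. Components of the second kind contain at most $\alpha$ vertices outside $C$ in total.

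Since $Y$ is absorbing, there is a cycle on $Y\cup V(F)$ containing $F$. With the at most $\alpha$ kept hubs, it forms a frame of cost at most $|Y|+(c_1+5)\alpha$. Its only hub vertices are the ends of the chosen edges, so the frame has at least $|Y|/4-\alpha$ disjoint rows.

Apply Lemma 8 until at most $12\Theta\alpha$ of these rows remain. By Lemma 6 and the minimality of $Y$, the final cost is at least $|Y|$. Thus
$$\frac{|Y|/4-(12\Theta+1)\alpha}{100}\le(c_1+5)\alpha,$$
and $|Y|=O(\alpha)$. ∎

## 5 Proof of Theorem 2: Hamiltonicity parameterized by independence number

We first test toughness. The test applies random separation [2] to connected dominating sets, an idea also used in [13].

**Lemma 9.** *If $H$ is connected and $\alpha(H)\le a$, one can decide in time $2^{O(a)}n^{O(1)}$ whether $H$ is $\tau$-tough.*

*Proof.* For each $W$ in a $(\tau+2)a$-universal family, let $c=\operatorname{cc}(H[W])$. If $2\le c\le a$, contract each component of $H[W]$ to a terminal. Test whether fewer than $\tau c$ nonterminal vertices pairwise separate the terminals. This node multiway cut problem takes time $2^{O(a)}n^{O(1)}$ [3]. A positive answer shows that $H$ is not $\tau$-tough.

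Conversely, suppose $c=\operatorname{cc}(H-S)\ge2$ and $|S|<\tau c\le\tau a$. Every connected graph has a connected dominating set of size at most twice its independence number. To build one, start with any vertex and repeatedly add a vertex at distance two together with an intermediate vertex.

Such sets for the components of $H-S$ have at most $2a$ vertices in total. Some $W$ contains them all and avoids $S$. Then $H[W]$ has exactly one component in each component of $H-S$, so $S$ is a cut of the required kind. ∎

**The decision algorithm.** Assume $\alpha(G)\le a$, and put $s=\lceil(c_0+c_1)a\rceil$. For every $K$ in an $s$-universal family, perform the following trial.

1. Let $K_1,\dots,K_r$ be the components of $G[K]$, where possibly $r=0$. Abandon the trial unless $r\le a$ and every $K_i$ is $\tau$-tough with at least three vertices. Fix an edge $e_i$ in each $K_i$.
2. Give a vertex outside $K$ the label $i$ if $K_i$ is the only component in which it has a neighbour. Let $U$ be the set of unlabelled vertices outside $K$. While an edge of $G-K-U$ joins different labels, add both its ends to $U$.
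3. If $|U|>2s$, abandon the trial. Search for a cycle $Q$ with at most $3s+2a$ vertices that contains $U$ and all edges $e_i$, and has no other vertex of $K$. If there is none, abandon the trial.
4. For each $i$, apply Lemma 1 to $K_i$ and the vertices of label $i$ outside $Q$, with the empty pairing. If all applications succeed, answer *yes*. Otherwise add one returned set $J$ to $U$ and return to Step 3.

If all trials are abandoned, answer *no*.

**Running time.** In Step 3, subdivide the edges $e_i$ and regard the new vertices and $U$ as terminals. Derandomized colour-coding [1, 14], with a counter for the terminals visited, finds the cycle in time $2^{O(a)}n^{O(1)}$. Each return to Step 3 enlarges $U$, so the total time is also $2^{O(a)}n^{O(1)}$. This bound holds even if $\alpha(G)>a$.

**Soundness.** If the answer is yes, Lemma 1 gives a cycle $Q_i$ through $e_i$ covering $K_i$ and the vertices of label $i$ outside $Q$. Replacing each $e_i$ in $Q$ by $Q_i-e_i$ gives a Hamiltonian cycle.

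**Completeness.** Suppose $G$ is Hamiltonian. Take $Y$ from Theorem 3, and take $S,C$ from Lemma 5 applied to $G-Y$. Put $D=Y\cup S$. Since $|D|+|C|\le s$, some trial has $C\subseteq K$ and $K\cap D=\emptyset$.

In this trial the components of $G[K]$ are the sets $K_i=K\cap B_i$, where the $B_i$ are the components of $G-D$. By Lemma 5, Step 1 is passed and every vertex of $B_i\setminus K$ receives label $i$.

At least half of $U$ always lies in $D$. Indeed, initially $U\subseteq D$, and every edge between different labels has an end in $D$. A set $J$ returned for label $i$ satisfies
$$\tau|J\setminus D|\le|N(J)\cap K_i|<2d|J|,$$
so at least half of $J$ lies in $D$. Hence $|U|\le2s$ throughout.

The vertices of $U\setminus Y$ and the edges $e_i$ form a linear forest in $G-Y$. Absorbing this forest gives a cycle as required in Step 3. The trial is therefore never abandoned, and it ends with yes.

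**Finding the cycle.** To test whether a path with at least one edge extends to a Hamiltonian cycle, delete its internal vertices and add a new vertex adjacent exactly to its ends. This raises the independence number by at most one. We can thus grow a Hamiltonian cycle one vertex at a time, using $O(n^2)$ decisions with parameter $a+1$. We check the result before returning it, so every output is a Hamiltonian cycle even when $\alpha(G)>a$. ∎

## 6 Proof of Theorem 4: Directed graphs

Given a digraph $H$ and distinct vertices $x,y,z$, it is NP-complete to decide whether some directed $x$–$y$ path contains $z$ [8]. We may assume that no arc enters $x$ and none leaves $y$. By subdividing arcs, we may also assume that $x,y,z$ are pairwise nonadjacent.

Let $V_0=V(H)\setminus\{x,y,z\}$ and $m=|V_0|$. Construct $D$ by adding the arc $xy$ and, for each $v\in V_0$, new vertices $s_v,t_v$ with arcs $s_vv$, $vt_v$ and $s_vt_v$.

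The sets $\{s_v,v,t_v\}$, $\{x,y\}$ and $\{z\}$ partition the underlying graph into $m+2$ cliques. The vertices $x$, $z$ and all $s_v$ are independent. Hence $\alpha(D)=m+2$.

An $x$–$y$ path through $z$ extends to a cover by $m+1$ paths: add $s_vt_v$ if the path contains $v$, and $s_vvt_v$ otherwise.

Conversely, consider a cover by at most $m+1$ paths. Its first vertices must be exactly $x$ and the $s_v$, and its last vertices exactly $y$ and the $t_v$. Thus $s_v$ is followed by $t_v$ or by $v$. In the second case the predecessor of $t_v$ must be $v$. So the path starting at $s_v$ is $s_vt_v$ or $s_vvt_v$. The remaining path runs from $x$ to $y$, contains $z$, and lies in $H$. ∎

## 7 Open questions

We did not obtain the certified output of Theorem 1(b) in time $2^{O(k)}n^{O(1)}$. The obstacle is that the proof of Theorem 3 bounds independent sets along an unknown Hamiltonian cycle, where the algorithm cannot inspect them. Can the remaining logarithm be removed?

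We also make no optimality claim for Theorem 1(a). Recent preprints report $2^{o(n)}$-time algorithms for Hamiltonicity and a randomized $2^{o(k)}n^{O(1)}$-time algorithm for undirected $k$-Path; see [6]. Can path cover below the Gallai–Milgram bound be solved in time $2^{o(k)}n^{O(1)}$? The crown reduction of Section 3.1 (a technique of [4]) and the two-tree argument of Section 4.3 (which goes back to [16]) cost no exponential time. Only the three searches in Section 5 would have to be accelerated.
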